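\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\nb}{\bar{\mathfrak{n}}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Resolutions of principal subspaces]
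{Resolutions of principal subspaces of standard modules for twisted and
untwisted affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a resolution of Bernstein--Gelfand--Gelfand type for the
principal subspace of every standard module of every affine Lie algebra,
twisted or untwisted. The problem of finding such a resolution was
raised by Feigin and Stoyanovsky in 1993. The terms are indexed by the
positive cone in the translation lattice, and we determine their graded
dimensions. The Euler--Poincar\'e identity is a formula of Rogers--Selberg
type for an arbitrary highest weight. For $A_2^{(2)}$ it gives a product
formula for the principal subspace of each standard module.
\end{abstract}

\maketitle

\section{Introduction}

When Feigin and Stoyanovsky introduced principal subspaces (\cite{FS1},
\cite{FS2}), they computed graded dimensions in two ways. Generators and
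relations led them to the sum sides of the Rogers--Ramanujan and
Gordon--Andrews identities. A Lefschetz formula on a subvariety of the
affine flag manifold led them to an alternating sum, and from there to the
product sides. The first method has grown into a large theory, which
includes recursions and presentations (\cite{CLM}, \cite{CalLM1},
\cite{CalLM2}) and quasi-particle bases (\cite{G}, \cite{Bu1}, \cite{Bu2},
\cite{BK}). Calinescu, Lepowsky and Milas \cite{CalLM3} carried it over to
twisted affine Lie algebras, starting with the basic $A_2^{(2)}$-module, and
their work was continued in \cite{CMP}, \cite{CPS}, \cite{BS} and \cite{T}.

The structure behind the second method is less well understood. For a
standard module, the alternating sum is the Weyl--Kac formula, and it is the
Euler--Poincar\'e identity of a resolution of Bernstein--Gelfand--Gelfand
(BGG) type (\cite{GL}, \cite{Ku}). Kempf \cite{Ke} explained such resolutions
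as duals of Cousin complexes. In Section 3.4 of \cite{FS1}, Feigin and
Stoyanovsky proposed to find a similar resolution of a principal subspace, by
spaces of distributions supported on the strata of their variety. They pointed
out that the evident decomposition of this variety lacks the necessary closure
relations, they worked with the first two terms, and they expected the full
resolution to be complicated. Alternating formulas have since been obtained as
identities of series (\cite{FFJMM1}, \cite{FFJMM2}, \cite{FJM}), and
syzygies have been studied for the basic $A_1^{(1)}$-module (\cite{Kan},
\cite{BGK}). We know of no construction of the proposed resolution in higher
rank.

In this paper we construct such a resolution for all affine Lie algebras and
all standard modules. Let $\beta_1,\dots,\beta_l$ be the natural basis of the
translation lattice of the Weyl group. Up to a translation, the principal
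subspace $W(\Lambda)$ is generated by a finite-dimensional Demazure module $D$
that is stable under a maximal parabolic subalgebra. The resolution has the
shape of a Koszul complex,
\[
\cdots\longrightarrow\bigoplus_{i\le j}M_{\beta_i+\beta_j}
\longrightarrow\bigoplus_{i}M_{\beta_i}\longrightarrow M_0
\longrightarrow W\longrightarrow 0 ,
\]
with one term $M_\beta$ for each nonnegative integral combination $\beta$ of
the $\beta_i$ (Theorem \ref{main}). The module $M_0$ is induced from $D$, and
each $M_\beta$ is free over a translate of the algebra of creation operators.
The graded dimension of $M_\beta$ is the translated character of $D$ multiplied
by an explicit series which depends neither on the highest weight nor on the
level (Theorem \ref{dims}).

Two observations remove the difficulty met in \cite{FS1}. First, we replace
the line bundle on the flag manifold by a vector bundle on the affine
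Grassmannian, with fiber $D^*$. All dependence on the highest weight is then
carried by the bundle, and a single stratification serves for every standard
module. Second, on each spherical Schubert variety this stratification is cut
out by a regular sequence, made of sums of extremal Pl\"ucker coordinates. The
dimension count here is the one used by Mirkovi\'c and Vilonen \cite{MV}.
Kempf's method then applies, and the resulting complexes pass to the limit.

The construction is independent of the theory of quasi-particles. We use the
known quasi-particle characters of the vacuum modules only to put the graded
dimensions of the $M_\beta$ into closed form. The resolution is not a free
resolution over the full algebra of creation operators, and we do not determine
Betti numbers. Our complex is also different from the two-sided resolutions of
standard modules by Wakimoto modules (\cite{FF}, \cite{Ar}), although both come
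from semi-infinite orbits.

The paper is arranged as follows. Section 2 collects the facts that we quote
about affine Lie algebras and Schubert varieties. In Section 3 we realize
principal subspaces by means of vector bundles. Section 4 concerns the
stratification, and Section 5 the complexes attached to finite-dimensional
Schubert varieties. Section 6 contains the main theorems and their consequences
for graded dimensions. In Section 7 we work out the case of $A_2^{(2)}$.

\section{Affine Lie algebras and Schubert varieties}

We follow the conventions of \cite{K}. Let $\g=\n_-\oplus\h\oplus\n_+$ be an
affine Kac--Moody algebra, with Borel subalgebra $\bo=\h\oplus\n_+$, simple
roots $\alpha_0,\dots,\alpha_l$, null root $\delta$, normalized form
$(\cdot|\cdot)$ and Weyl group $\cW$. The roots $\alpha_1,\dots,\alpha_l$
define a simple Lie algebra $\mathring\g$ with Weyl group $\mathring\cW$. Put
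$\mathfrak p=\bo+\mathring\g$ and $q=e^{-\delta}$. We have
$\h^*=\mathring\h^*\oplus\C\delta\oplus\C\Lambda_0$, and we call the component
$\bar\mu\in\mathring\h^*$ of a weight $\mu$ its \emph{charge}. The charge of a
real root is a nonzero multiple of a root of $\mathring\g$.

For $1\le i\le l$ define $\beta_i$, $c_i$ and $q_i$ by the table
\[
\begin{array}{l|ccc}
\text{type} & \beta_i & c_i & q_i\\ \hline
\text{untwisted} & c_i\alpha_i & 2/(\alpha_i|\alpha_i) & q\\
\text{twisted, not } A_{2l}^{(2)} & \alpha_i & 1 & q^{(\alpha_i|\alpha_i)/2}\\
A_{2l}^{(2)} & \alpha_i\ (i<l),\ \ \alpha_l/2\ (i=l) & 1 & q
\end{array}
\]
and set $\Gamma=\bigoplus\Z\beta_i$ and $\Gamma_+=\sum\Z_{\ge0}\beta_i$. Then
$\cW=\mathring\cW\ltimes\{t_\beta\mid\beta\in\Gamma\}$, where for $\mu$ of
level $k$,
\begin{equation}\label{translation}
t_\beta\mu=\mu+k\beta-\Big((\mu|\beta)+\frac k2(\beta|\beta)\Big)\delta
\end{equation}
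(see \cite[Section 6.5]{K}). The \emph{height} is the linear function $\hgt$ on
$\h^*$ with $\hgt\beta_i=1$ and $\hgt\delta=\hgt\Lambda_0=0$. Real roots have
nonzero height. We call $\lambda\in\Gamma$ \emph{dominant} if
$(\lambda|\alpha_i)\ge0$ for $1\le i\le l$. Since $\cW$ is the affine Weyl group
of a reduced root system with simple coroots $\beta_i$, we have
\begin{equation}\label{length}
\ell(t_{-\lambda})=2\hgt\lambda\qquad\text{for dominant }\lambda .
\end{equation}

Let $\cR$ be the ring of formal sums $\sum_\gamma a_\gamma e^\gamma$, where
$a_\gamma\in\Z((q^{1/2}))$ and $\gamma$ runs through the additive monoid
generated by the charges of the roots of positive height. Only finitely many
such $\gamma$ lie below a given height. Translations act on characters by
$t_\beta e^\mu=e^{t_\beta\mu}$, and they preserve $\cR$. With
\[
\epsilon_\beta=e^\beta q^{(\beta|\beta)/2},
\]
we have
\begin{equation}\label{eps}
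t_\beta\, e^{k\Lambda_0}=\epsilon_\beta^{\,k}\,e^{k\Lambda_0},\qquad
\epsilon_\mu\, t_\mu(\epsilon_\beta)=\epsilon_{\mu+\beta}.
\end{equation}

Let $G\supset P\supset B\supset T$ be the Kac--Moody group and its subgroups
corresponding to $\g\supset\mathfrak p\supset\bo\supset\h$, as in \cite{Ku}. We
lift the elements of $\cW$ to $G$ and denote the lifts by the same letters. For
a dominant integral weight $\Lambda$, which we take to be a character of $T$,
let $L(\Lambda)$ be the standard module and let $v_\xi$ be a nonzero vector of
extremal weight $\xi\in\cW\Lambda$.

The affine Grassmannian $\cX=G/P$ is embedded in $\mathbb P(L(\Lambda_0))$. Its
$T$-fixed points are
\[
x_\nu=t_\nu P=[v_{t_\nu\Lambda_0}],\qquad\nu\in\Gamma .
\]
Let $p_\nu$ be the linear form on $L(\Lambda_0)$ which equals $1$ on
$v_{t_\nu\Lambda_0}$ and vanishes on the other weight spaces. For a reduced word
$\mathbf u$ of $u\in\cW$, let $Z_{\mathbf u}$ be the Bott--Samelson variety. It
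is smooth and projective. It has finitely many $T$-fixed points, and the tangent
weights at these points are real roots. Let $\cL_\Lambda$ be the line bundle on
$G/B$ with fiber $(\C gv_\Lambda)^*$ at $gB$, and use the same symbol for its
pullback to $Z_{\mathbf u}$.

The next theorem is due to Kumar and Mathieu; see \cite{M} and
\cite[Sections 7.1, 7.3, 8.1 and 8.2]{Ku}.

\begin{theorem}\label{quoted}
Let $u\in\cW$ have the reduced word $\mathbf u$.

{\rm(1)} We have $H^j(Z_{\mathbf u},\cL_\Lambda)=0$ for $j>0$. Restriction of
linear forms on $L(\Lambda)$ identifies $H^0(Z_{\mathbf u},\cL_\Lambda)$ with
the dual of the Demazure module $U(\bo)v_{u\Lambda}$.

Assume now that $u$ is the shortest element of $u\mathring\cW$. Write
$uP=x_\nu$ and $N=\exp(\n_+\cap u\n_-)$.

{\rm(2)} The orbit map $N\to Bx_\nu$ is an isomorphism. The Schubert variety
$\overline{Bx_\nu}$ is Cohen--Macaulay, and the natural map
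$\theta:Z_{\mathbf u}\to\overline{Bx_\nu}$ satisfies $R\theta_*\cO=\cO$.

{\rm(3)} If $X\subset\cX$ is a Schubert variety containing $x_\nu$, then there
is a closed $T$-stable subvariety $X'$ of $X\cap\{p_\nu\ne0\}$ such that the
action map $N\times X'\to X\cap\{p_\nu\neq0\}$ is an isomorphism.
\end{theorem}

\section{Principal subspaces of standard modules}

Consider the subalgebras
\[
\nb=\bigoplus_{\hgt\alpha>0}\g_\alpha,\qquad \nb_\pm=\nb\cap\n_\pm,\qquad
\s=\h\oplus\nb\oplus\bigoplus_{n>0}\g_{n\delta}.
\]
In the loop realization, $\nb$ is the untwisted or twisted affinization of the
nilradical of a Borel subalgebra. For $A_2^{(2)}$ it is the algebra
$\nb[\hat\nu]$ of \cite{CalLM3}. Translations normalize $\nb$ and $\s$.

\begin{defn}
Let $\Lambda$ be a dominant integral weight of level $k\ge1$. For
$\xi\in\cW\Lambda$, set
\[
W(\xi)=U(\nb)\,v_\xi\subset L(\Lambda).
\]
The space $W(\Lambda)$ is the principal subspace of $L(\Lambda)$.
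\end{defn}

We say that $\xi$ is \emph{antidominant} if $(\xi|\alpha_i)\le0$ for
$1\le i\le l$. For example, $k\Lambda_0$ is antidominant. By
(\ref{translation}), the weight $\xi=t_{-\mu}\Lambda$ is antidominant when
$\mu\in\Gamma$ is sufficiently dominant, and
\begin{equation}\label{shift}
W(\Lambda)=t_\mu W(t_{-\mu}\Lambda).
\end{equation}
Hence it is enough to resolve $W(\xi)$ for antidominant $\xi$. Fix such a weight
and put
\[
D=U(\bo)v_\xi .
\]
This space is finite-dimensional. It is stable under $\mathfrak p$, because the
negative root vectors of $\mathring\g$ annihilate $v_\xi$.

\begin{lem}\label{antidominant}
There is $w\in\cW$ such that $\xi=w\Lambda$ and $\n_+\cap w\n_-\subset\nb_+$.
Consequently $D=U(\nb_+)v_\xi$. If $\lambda\in\Gamma$ is dominant, then
$t_{-\lambda}$ is the shortest element of $t_{-\lambda}\mathring\cW$, and
\[
\n_+\cap t_{-\lambda}\n_-\subset\nb_+,\qquad
\ell(t_{-\lambda}w)=\ell(t_{-\lambda})+\ell(w).
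\]
\end{lem}

\begin{proof}
Choose $w'$ with $w'\Lambda=\xi$, and let $w$ be the longest element of
$\mathring\cW w'$. Then $w^{-1}\alpha_i<0$ for $1\le i\le l$. So $w\Lambda$ is
antidominant, and therefore equals $\xi$.

A positive root $\alpha$ with $\hgt\alpha\le0$ has the form $c\delta-\gamma$,
where $c>0$ and $\gamma$ is a nonnegative combination of
$\alpha_1,\dots,\alpha_l$. Then $w^{-1}\alpha=c\delta-w^{-1}\gamma$ is positive.
This proves that $\n_+\cap w\n_-\subset\nb_+$. Since $\bo\cap w\bo$ preserves
$\C v_\xi$, the Poincar\'e--Birkhoff--Witt theorem gives $D=U(\nb_+)v_\xi$.

We have $t_{\mp\lambda}\alpha=\alpha\pm(\alpha|\lambda)\delta$ for every root
$\alpha$. Hence $t_{-\lambda}$ keeps positive every positive root of positive
height, and $t_\lambda$ keeps positive every positive root of nonpositive
height. The first fact shows that $t_{-\lambda}$ is shortest in its coset. It
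also shows that no positive root is made negative by both $t_{-\lambda}$ and
$w^{-1}$, which is the additivity of lengths. The second fact gives the
remaining inclusion.
\end{proof}

For dominant $\lambda\in\Gamma$ set
\[
X_\lambda=\overline{Bx_{-\lambda}},\qquad Y_\lambda=t_\lambda X_\lambda,\qquad
\n_\lambda=t_\lambda\n_+\cap\n_-,\qquad \s_\lambda=\s\cap t_\lambda\bo .
\]
The variety $X_\lambda$ is $P$-stable, since $t_{-\lambda}\Lambda_0$ is
antidominant. By (\ref{length}) and Theorem \ref{quoted}, $Y_\lambda$ is an
irreducible Cohen--Macaulay projective variety of dimension $2\hgt\lambda$, with
open cell $\exp(\n_\lambda)x_0$.

Write $\lambda\preceq\lambda'$ if $\lambda'-\lambda$ is dominant. This makes the
dominant elements of $\Gamma$ a directed set. We have
$\n_\lambda=\nb_-\cap t_\lambda\bo$ and $\nb_+\subset\s_\lambda$. The algebras
$\n_\lambda$ and $\s_\lambda$ increase with $\lambda$, and their unions are
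$\nb_-$ and $\s$. In particular, $Y_\lambda\subset Y_{\lambda'}$ for
$\lambda\preceq\lambda'$.

Let $\cV$ be the $G$-equivariant vector bundle on $\cX$ whose fiber at $gP$ is
$(gD)^*$. Every linear form on $L(\Lambda)$ defines a section of $\cV$.

\begin{prop}\label{sections}
We have $H^j(Y_\lambda,\cV)=0$ for $j>0$. Restriction of linear forms identifies
$H^0(Y_\lambda,\cV)$ with the dual of
\[
W_\lambda(\xi)=U(\nb\cap t_\lambda\bo)\,v_\xi .
\]
The spaces $W_\lambda(\xi)$ increase with $\lambda$, and their union is
$W(\xi)$.
\end{prop}

\begin{proof}
Let $\mathbf u$ and $\mathbf w$ be reduced words of $t_{-\lambda}$ and $w$. By
Lemma \ref{antidominant}, their concatenation is reduced. The projection
$\pi:Z_{\mathbf{uw}}\to Z_{\mathbf u}$ is a locally trivial fibration with fiber
$Z_{\mathbf w}$. By Theorem \ref{quoted}(1), $R\pi_*\cL_\Lambda$ is the bundle
associated with the $B$-module $D^*$. This bundle is $\theta^*\cV$, where
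$\theta:Z_{\mathbf u}\to X_\lambda$. By Theorem \ref{quoted}(2) and the
projection formula,
\[
H^j(X_\lambda,\cV)=H^j(Z_{\mathbf u},\theta^*\cV)
=H^j(Z_{\mathbf{uw}},\cL_\Lambda),
\]
compatibly with the maps from $L(\Lambda)^*$. The last group is zero for $j>0$,
and for $j=0$ it is dual to $U(\bo)v_{t_{-\lambda}\xi}$. The weight
$t_{-\lambda}\xi$ is antidominant, so Lemma \ref{antidominant} shows that this
Demazure module is $U(\nb_+)v_{t_{-\lambda}\xi}$. Now apply $t_\lambda$. The last
assertion holds because the algebras $\nb\cap t_\lambda\bo$ increase to $\nb$.
\end{proof}

\section{Semi-infinite strata}

For $\nu\in\Gamma$ let $S_\nu$ be the set of points of $\cX$ represented by a
vector in
\[
v_{t_\nu\Lambda_0}+\nb\,U(\nb)\,v_{t_\nu\Lambda_0}.
\]
Let $\rho:\C^\times\to T$ be a cocharacter whose pairing with weights is a
positive multiple of the height. The following lemma is a form of the Iwasawa
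decomposition.

\begin{lem}\label{iwasawa}
The sets $S_\nu$ form a partition of $\cX$, and
$S_\nu=\{y\mid\lim_{s\to0}\rho(s)y=x_\nu\}$. The form $p_\nu$ has no zero on
$S_\nu$, and $p_{\nu'}$ vanishes on $S_\nu$ unless $\nu'\in\nu+\Gamma_+$.
\end{lem}

\begin{proof}
The statements about $p_\nu$ and $p_{\nu'}$ follow by comparing charges. It is
also clear that the points of $S_\nu$ tend to $x_\nu$. So we need only show that
every $y\in\cX$ lies in some $S_\nu$.

There are finitely many $\nu$ with $p_\nu(y)\neq0$. Choose $\mu\in\Gamma$ such
that $\mu-\nu$ is dominant for all of them. The point $t_{-\mu}y$ lies in a cell
$Bx_{\nu-\mu}$. The form $p_{\nu-\mu}$ has no zero on this cell, so
$p_\nu(y)\ne0$, and hence $\mu-\nu$ is dominant. By Lemma \ref{antidominant},
this cell is the orbit of $x_{\nu-\mu}$ under a unipotent group whose Lie algebra
lies in $\nb$. Applying $t_\mu$, we get $y\in S_\nu$.
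\end{proof}

Fix a dominant $\lambda$, and write $Y=Y_\lambda$ and $d=\dim Y=2\hgt\lambda$.
Set
\[
\sigma_i=\sum_{\beta\in\Gamma_+,\ \hgt\beta=i}p_\beta\qquad(i\ge0),
\]
and define
\[
Y^i=\{y\in Y\mid\sigma_0(y)=\dots=\sigma_{i-1}(y)=0\},\qquad
U_\beta=Y\cap\{p_\beta\neq0\}.
\]
Each $U_\beta$ is a $T$-stable affine open subset of $Y$.

\begin{prop}\label{regular}
{\rm(1)} If $S_\beta$ meets $Y$, then $\beta\in\Gamma_+$ and $\hgt\beta\le d$.

{\rm(2)} The set $Y^i$ is the union of the $S_\beta\cap Y$ with $\hgt\beta\ge i$.
If $\beta\in\Gamma_+$ has height $i$, then $S_\beta\cap Y=Y^i\cap U_\beta$.

{\rm(3)} Every component of $Y^i$ has codimension at least $i$ in $Y$.

{\rm(4)} We have $S_0\cap Y=U_0=\exp(\n_\lambda)x_0$.
\end{prop}

\begin{proof}
(1) If $S_\beta$ meets $Y$, then $x_\beta\in Y$, since $Y$ is closed and
$T$-stable. The open cell of $Y$ lies in $S_0$, so $p_\beta$ vanishes on $Y$
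unless $\beta\in\Gamma_+$. Thus $x_\beta\in Y$ implies $\beta\in\Gamma_+$.

Let $w_0$ be the longest element of $\mathring\cW$. The point
$x_{\beta-\lambda}$ lies in $X_\lambda$, which is $P$-stable, so
$x_{w_0(\beta-\lambda)}$ lies in $X_\lambda$ too. By what we have just proved,
$\lambda+w_0(\beta-\lambda)\in\Gamma_+$. As $-w_0$ permutes the $\beta_i$, the
height of this element is $2\hgt\lambda-\hgt\beta$. Therefore $\hgt\beta\le d$.

(2) By Lemma \ref{iwasawa}, on $S_\beta\cap Y$ we have $\sigma_j=0$ for
$j<\hgt\beta$ and $\sigma_j=p_\beta\neq0$ for $j=\hgt\beta$. This gives the first
statement. If $y\in Y^i\cap U_\beta$ lies in $S_{\beta'}$, then
$\beta\in\beta'+\Gamma_+$ and $\hgt\beta'\ge\hgt\beta$, so $\beta'=\beta$.

(3) By (1) and (2), $Y^{d+1}$ is empty. A component of $Y^i$ of dimension at
least $d-i+1$ would contain a common zero of the $d-i+1$ linear forms
$\sigma_i,\dots,\sigma_d$, and this zero would belong to $Y^{d+1}$.

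(4) The variety $Y$ lies in the projectivization of
$U(t_\lambda\bo)v_{\Lambda_0}$, on which $p_0$ is an eigenvector for
$t_\lambda Bt_\lambda^{-1}$. So $p_0$ vanishes on every orbit of this group in $Y$
except the orbit of $x_0$, which is the open cell.
\end{proof}

Since $Y$ is Cohen--Macaulay, part (3) says that $\sigma_0,\sigma_1,\dots,\sigma_d$
is locally a regular sequence on $Y$. This sequence does not depend on $\lambda$.

\section{Certain complexes}

We use standard properties of local cohomology with supports in locally closed
subsets (\cite{H}, \cite{Ke}). For $\beta\in\Gamma_+$ of height $i$, define
\[
C^\beta_\lambda=H^i_{S_\beta\cap Y_\lambda}(U_\beta,\cV).
\]
This is a rational $T$-module. The algebra $\s_\lambda$ acts on the sheaf
$\cV|_{Y_\lambda}$ by differential operators. It therefore acts on all local
cohomology groups of this sheaf, and it commutes with the connecting
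homomorphisms.

\begin{prop}\label{cousin}
There is an exact sequence of $\s_\lambda$-modules
\begin{equation}\label{cousinseq}
0\longrightarrow W_\lambda(\xi)^*\longrightarrow C^0_\lambda
\longrightarrow\bigoplus_{\hgt\beta=1}C^\beta_\lambda
\longrightarrow\bigoplus_{\hgt\beta=2}C^\beta_\lambda\longrightarrow\cdots .
\end{equation}
Its component $C^{\beta'}_\lambda\to C^\beta_\lambda$ is zero unless
$\beta-\beta'\in\{\beta_1,\dots,\beta_l\}$. For $\lambda\preceq\lambda'$,
restriction gives surjective $\s_\lambda$-maps
$C^\beta_{\lambda'}\to C^\beta_\lambda$ which commute with the differentials.
\end{prop}

\begin{proof}
Let $\hgt\beta=i$. By Proposition \ref{regular}(2), $S_\beta\cap Y$ is the zero set
of the $i$ functions $\sigma_0/p_\beta,\dots,\sigma_{i-1}/p_\beta$ on the affine
variety $U_\beta$. Hence
\begin{equation}\label{upper}
H^j_{S_\beta\cap Y}(U_\beta,\mathcal F)=0\qquad\text{for }j>i
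\end{equation}
and every quasi-coherent sheaf $\mathcal F$. For $\mathcal F=\cV$ the groups with
$j<i$ vanish as well, because $\cV$ is locally free, $Y$ is Cohen--Macaulay, and the
support has codimension at least $i$.

The set $Y^i\setminus Y^{i+1}$ is the disjoint union of the $S_\beta\cap Y$ with
$\hgt\beta=i$, and each of these is open in it. By excision,
$H^j_{Y^i\setminus Y^{i+1}}(Y\setminus Y^{i+1},\cV)$ is zero for $j\neq i$ and equals
$\bigoplus_{\hgt\beta=i}C^\beta_\lambda$ for $j=i$. The first page of the spectral
sequence of the finite filtration $Y=Y^0\supset Y^1\supset\cdots$ thus consists of a
single row. This row is a complex with cohomology $H^*(Y,\cV)$. Now
(\ref{cousinseq}) follows from Proposition \ref{sections}.

Let $\hgt\beta=\hgt\beta'+1$. The component $C^{\beta'}_\lambda\to C^\beta_\lambda$ is
the connecting map for the closed subset $S_\beta\cap Y$ of
$(S_{\beta'}\cup S_\beta)\cap Y$. If $\beta-\beta'\notin\Gamma_+$, then $p_\beta$
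vanishes on $S_{\beta'}$. In that case $S_\beta\cap Y$ is also open in the union, and
the connecting map is zero.

Finally, $Y_\lambda^i=Y_{\lambda'}^i\cap Y_\lambda$. So the surjection of sheaves
$\cV|_{Y_{\lambda'}}\to\cV|_{Y_\lambda}$, which commutes with $\s_\lambda$, induces a
map of complexes. Applying (\ref{upper}) on $Y_{\lambda'}$ to its kernel shows that the
map is surjective on each term.
\end{proof}

Let $M_{\beta,\lambda}$ be the restricted dual of $C^\beta_\lambda$, that is, the
direct sum of the duals of its weight spaces.

\begin{lem}\label{character}
The weight spaces of $M_{\beta,\lambda}$ are finite-dimensional, and
\[
\ch M_{\beta,\lambda}=(-1)^{\hgt\beta}\,m_{\beta,\lambda}\;t_\beta(\ch D),
\]
where $m_{\beta,\lambda}\in\cR$ does not depend on $\Lambda$ or $\xi$.
\end{lem}

\begin{proof}
Let $\theta:Z\to Y$ be the translate by $t_\lambda$ of a Bott--Samelson resolution of
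$X_\lambda$. Since $R\theta_*\theta^*\cV=\cV$, the local cohomology of $\cV$ along
$S_\beta\cap Y$ equals that of $\theta^*\cV$ along $\theta^{-1}(S_\beta)$.

The tangent weights at the $T$-fixed points of $Z$ have nonzero height. Each component
of the fixed locus of $\rho$ contains a $T$-fixed point, so $\rho$ has the same finite
set of fixed points as $T$. The attracting cells $Z_z$ of these points $z$ are
$T$-stable affine spaces, and they can be ordered so as to filter $Z$ by closed subsets
\cite{BB}. By Lemma \ref{iwasawa}, $\theta^{-1}(S_\beta)$ is the union of the $Z_z$ with
$\theta(z)=x_\beta$.

Let $\gamma$ run through the tangent weights at such a point $z$, with multiplicity.
Those of positive height are tangent to $Z_z$, and those of negative height span the
normal space $E$. The local cohomology of $\theta^*\cV$ along $Z_z$ lies in degree
$\dim E$. Filtering by the order of the pole, we see that as a $T$-module it is
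\[
\C[Z_z]\otimes\operatorname{Sym}(E)\otimes\det E\otimes(t_\beta D)^* .
\]
The character of its restricted dual is therefore
\[
t_\beta(\ch D)\prod_{\hgt\gamma>0}\frac1{1-e^\gamma}
\prod_{\hgt\gamma<0}\frac{e^{-\gamma}}{1-e^{-\gamma}},
\]
which has finitely many terms in each height.

These groups form the first page of a finite spectral sequence converging to the local
cohomology along $\theta^{-1}(S_\beta)$, and the latter lies in degree $\hgt\beta$. This
proves finite-dimensionality. Taking Euler characteristics, we obtain the formula, with
\[
m_{\beta,\lambda}=\sum_{\theta(z)=x_\beta}\ \prod_\gamma\frac1{1-e^\gamma},
\]
each factor being expanded in $\cR$.
\end{proof}

\begin{lem}\label{free}
If $\lambda-\beta$ is dominant, then $M_{\beta,\lambda}$ is a free
$U(t_\beta\n_{\lambda-\beta})$-module. Evaluation of sections at $x_0$ embeds $D$ in
$M_{0,\lambda}$ as an $\nb_+$-submodule, and the action map
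$U(\n_\lambda)\otimes D\to M_{0,\lambda}$ is bijective.
\end{lem}

\begin{proof}
We may assume that $x_\beta\in Y$, since otherwise $M_{\beta,\lambda}=0$. Apply Theorem
\ref{quoted}(3) to $X_\lambda$ and $u=t_{\beta-\lambda}$, and translate by $t_\lambda$.
We get $U_\beta\cong N\times Y'$, where the Lie algebra of $N$ is
$t_\lambda\n_+\cap t_\beta\n_-=t_\beta\n_{\lambda-\beta}\subset\nb$. The set
$S_\beta\cap Y$ is $N$-stable, so it has the form $N\times S'$. The bundle $\cV$ is
$N$-equivariant, so it is pulled back from $Y'$. Hence
\[
C^\beta_\lambda\cong\C[N]\otimes H^{\hgt\beta}_{S'}(Y',\cV),
\]
where $N$ acts on the first factor only. The restricted dual of $\C[N]$ is the free module
of rank one over the enveloping algebra of $N$, generated by evaluation at the identity.
This proves the first statement.

For $\beta=0$, Proposition \ref{regular}(4) shows that $Y'$ is the point $x_0$. Since
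$\nb_+\subset\mathfrak p$, evaluation at $x_0$ commutes with $\nb_+$, and the second
statement follows.
\end{proof}

\section{Main results}

By Proposition \ref{cousin}, there are injective $\s_\lambda$-maps
$M_{\beta,\lambda}\to M_{\beta,\lambda'}$ for $\lambda\preceq\lambda'$. We may thus form the
$\s$-modules
\[
M_\beta=M_\beta(\xi)=\varinjlim_\lambda M_{\beta,\lambda}\qquad(\beta\in\Gamma_+).
\]
They are the spaces of distributions, with coefficients in $D$, supported on the strata
$S_\beta$. Set
\[
\Pi=\ch U(\nb_-)=\prod_{\alpha<0,\ \hgt\alpha>0}(1-e^\alpha)^{-1}\in\cR,
\]
the product being over roots.

\begin{theorem}\label{main}
Let $\g$ be any affine Lie algebra, let $\Lambda$ be a dominant integral weight of level
$k\ge1$, and let $\xi\in\cW\Lambda$ be antidominant. Put $D=U(\bo)v_\xi$. There is an exact
sequence of $\s$-modules
\begin{equation}\label{resolution}
\cdots\longrightarrow\bigoplus_{\hgt\beta=2}M_\beta\xrightarrow{\ d_2\ }
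\bigoplus_{\hgt\beta=1}M_\beta\xrightarrow{\ d_1\ }M_0\xrightarrow{\ d_0\ }W(\xi)
\longrightarrow0,
\end{equation}
with $\beta$ running through $\Gamma_+$, which has the following properties.

{\rm(1)} The differential maps $M_\beta$ into $\bigoplus_iM_{\beta-\beta_i}$ for
$\beta\neq0$.

{\rm(2)} As an $\nb$-module, $M_0=U(\nb)\otimes_{U(\nb_+)}D$, and $d_0$ is induced by the
inclusion $D\subset W(\xi)$.

{\rm(3)} The module $M_\beta$ is free over $U(t_\beta\nb_-)$.

{\rm(4)} The weight spaces of $M_\beta$ are finite-dimensional, and
\[
\ch M_\beta=(-1)^{\hgt\beta}\,m_\beta\;t_\beta(\ch D),
\]
where $m_\beta\in\cR$ depends only on $\g$ and $\beta$. The weights of $M_\beta$ have height
at least $k\hgt\beta+\hgt\xi$.

Twisting (\ref{resolution}) by a translation as in (\ref{shift}) gives a resolution of the
principal subspace $W(\Lambda)$.
\end{theorem}

\begin{proof}
Take the restricted dual of (\ref{cousinseq}) and pass to the direct limit over $\lambda$.
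Both operations preserve exactness, and the limit of the $W_\lambda(\xi)$ is $W(\xi)$. This
gives (\ref{resolution}) and (1).

By Lemma \ref{free}, $D$ is an $\nb_+$-submodule of $M_0$, and the action map
$U(\nb_-)\otimes D\to M_0$ is bijective. On $D$ the map $d_0$ is the inclusion, by the
identification in Proposition \ref{sections}. This proves (2).

The weights of $D=U(\nb_+)v_\xi$ have height at least $\hgt\xi$, and the series in $\cR$
involve only nonnegative heights. So Lemma \ref{character} and (\ref{translation}) give the
bound on heights in (4).

To prove (3), put $\mathfrak a=t_\beta\nb_-$. It is the union of the algebras
$t_\beta\n_{\lambda-\beta}$, taken over the cofinal set of dominant $\lambda$ for which
$\lambda-\beta$ is dominant. Lie algebra homology commutes with direct limits, so Lemma
\ref{free} gives $H_1(\mathfrak a,M_\beta)=0$. The algebra $\mathfrak a$ is positively graded
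by height, and $M_\beta$ is bounded below in this grading. Hence $M_\beta$ is free.

It remains to control the limit of the characters. For $\xi=k\Lambda_0$ the space $D$ is
one-dimensional, and by (\ref{eps}),
\[
\ch M_{\beta,\lambda}(k\Lambda_0)
=e^{k\Lambda_0}\epsilon_\beta^{\,k}\,(-1)^{\hgt\beta}m_{\beta,\lambda}.
\]
So the series $(-1)^{\hgt\beta}m_{\beta,\lambda}$ have nonnegative coefficients, which
increase with $\lambda$. Denote the coefficientwise limit by $(-1)^{\hgt\beta}m_\beta$. We must
show that $m_\beta\in\cR$; that is, the limits are finite, and for each charge the exponents of
$q$ are bounded below.

We use induction on $i=\hgt\beta$. By (2), $m_0=\Pi$. Let $i\ge1$ and fix $h\geq0$. Because
$m_\beta$ does not depend on the level, we are free to take $k>h$. In the resolution of
$W(k\Lambda_0)$, the term of degree $i+1$ has no weights of height at most $ki+h$. By exactness,
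the part of $M_\beta(k\Lambda_0)$ of height at most $ki+h$ embeds in the term of degree $i-1$.
The character of that term lies in $e^{k\Lambda_0}\cR$, by induction. Thus the part of $m_\beta$
of height at most $h$ lies in $\cR$. As $h$ is arbitrary, $m_\beta\in\cR$. For general $\xi$,
statement (4) now follows by taking the limit in Lemma \ref{character}.
\end{proof}

\begin{remark}
{\rm The limit may also be taken over the multiples of one dominant $\omega\in\Gamma$. This gives
an exact subcomplex of (\ref{resolution}) which resolves $U(\bar{\mathfrak u})D$, where
$\bar{\mathfrak u}=\bigoplus_{(\alpha|\omega)>0}\g_\alpha$. For $\xi=k\Lambda_0$ these spaces
include the commutative analogues of principal subspaces introduced by Primc \cite{P}.}
\end{remark}

We now compute the series $m_\beta$. Write $(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$. By a
\emph{profile of length $k$} we mean a function $b=\sum_ib_i\beta_i:(0,\infty)\to\Gamma_+$ such
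that each $b_i$ is nonincreasing, is constant on the intervals $((s-1)/c_i,\,s/c_i]$ for integers
$s\geq1$, and vanishes on $(k,\infty)$. Its weight is
\[
\wt(b)=\frac{e^{\int b}\;q^{\frac12\int(b|b)}}
{\prod_{i=1}^l\prod_{s\ge1}(q_i;q_i)_{b_i(s/c_i)-b_i((s+1)/c_i)}},
\]
where the integrals are over $(0,\infty)$. In this notation, the known quasi-particle character
formulas for vacuum modules all read
\begin{equation}\label{fermionic}
\chi_k:=e^{-k\Lambda_0}\ch W(k\Lambda_0)=\sum_{b\text{ of length }k}\wt(b).
\end{equation}
Here $b_i(s/c_i)$ is the number of quasi-particles of color $i$ and charge at least $s$. Formula
(\ref{fermionic}) is proved in \cite{G}, \cite{Bu1}, \cite{Bu2} and \cite{BK} for the untwisted
types, in \cite{T} for $A_{2l}^{(2)}$, and in \cite{BS} for the other twisted types.

For $\mu\in\Gamma_+$ let $B_\mu$ be the sum of the weights of the finitely many profiles of length
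$1$ whose value near $0$ is $\mu$. In the simply-laced and twisted types all $c_i$ equal $1$, and
then
\begin{equation}\label{Bmu}
B_\mu=\frac{\epsilon_\mu}{\prod_i(q_i;q_i)_{n_i}}\qquad\text{for }\mu=\sum_in_i\beta_i .
\end{equation}
Define rational functions $F_\beta$, expanded in $\cR$, by $F_0=1$ and
\begin{equation}\label{F}
F_\beta=-\frac1{1-\epsilon_\beta}
\sum_{\substack{0\neq\mu\in\Gamma_+\\ \beta-\mu\in\Gamma_+}}B_\mu\;t_\mu(F_{\beta-\mu})
\qquad(\beta\neq0).
\end{equation}

\begin{theorem}\label{dims}
We have $m_\beta=F_\beta\,t_\beta(\Pi)$. Thus, in the setting of Theorem \ref{main},
\[
\ch M_\beta=(-1)^{\hgt\beta}F_\beta\;t_\beta(\Pi\,\ch D).
\]
\end{theorem}

\begin{proof}
Let $b$ be a profile of length $k\ge2$, and let $\mu$ be its value just to the right of $k-1$. Let
$b'$ equal $b-\mu$ on $(0,k-1]$ and zero elsewhere, and let $b''(\tau)=b(k-1+\tau)$. Then $b'$ is
an arbitrary profile of length $k-1$, and $b''$ is an arbitrary profile of length $1$ with initial
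value $\mu$. Expanding $(b'+\mu|b'+\mu)$ gives
$\wt(b)=\epsilon_\mu^{\,k-1}\,t_\mu(\wt b')\,\wt(b'')$. Hence by (\ref{fermionic}),
\[
\chi_k=\sum_{\mu\in\Gamma_+}\epsilon_\mu^{\,k-1}B_\mu\;t_\mu(\chi_{k-1}).
\]
On the other hand, Theorem \ref{main} gives $\chi_k=\sum_\beta\epsilon_\beta^{\,k}m_\beta$ for all
$k\geq1$. Substituting this and using (\ref{eps}), we find that
\begin{equation}\label{vanish}
\sum_{\beta\in\Gamma_+}\epsilon_\beta^{\,k}\,a_\beta=0\quad\text{for all }k\ge1,\qquad
\text{where}\quad
a_\beta=\epsilon_\beta m_\beta-\sum_{\mu,\,\beta-\mu\in\Gamma_+}B_\mu\,t_\mu(m_{\beta-\mu})\in\cR .
\end{equation}

We claim that every $a_\beta$ is zero. Otherwise, let $i$ be the least height of a $\beta$ with
$a_\beta\ne0$. Let $h$ be the least height of a term occurring in one of the $a_\beta$ with
$\hgt\beta=i$. For $k>h$, only these $\beta$ contribute to the part of (\ref{vanish}) of height
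$ki+h$. The contribution of $\beta$ has its charges in $k\beta+A$, where $A$ is a finite set
independent of $k$. For large $k$ these sets are disjoint, so the contributions cannot cancel. This
contradiction proves the claim.

Since $B_0=1$, the equation $a_\beta=0$ says that the $m_\beta$ satisfy the recursion (\ref{F}). The
series $F_\beta\,t_\beta(\Pi)$ satisfy the same recursion, and both equal $\Pi$ at $\beta=0$.
\end{proof}

The Euler--Poincar\'e principle now gives the graded dimension of every principal subspace. Exactness
also controls the partial sums.

\begin{cor}\label{selberg}
For $\xi$ and $D$ as in Theorem \ref{main},
\begin{equation}\label{bosonic}
\ch W(\xi)=\sum_{\beta\in\Gamma_+}F_\beta\;t_\beta(\Pi\,\ch D).
\end{equation}
In particular, $\ch W(\Lambda)$ is obtained by applying $t_\mu$ to the right-hand side for
$\xi=t_{-\mu}\Lambda$. For every $n\ge0$, the series
\[
(-1)^n\Big(\sum_{\hgt\beta\le n}F_\beta\;t_\beta(\Pi\,\ch D)-\ch W(\xi)\Big)
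\]
has nonnegative coefficients.
\end{cor}

\begin{proof}
By Theorem \ref{main}(4), each weight occurs in only finitely many terms of (\ref{resolution}), with
finite multiplicity. This gives (\ref{bosonic}). The second series is the character of
$\operatorname{Ker}d_n$.
\end{proof}

\begin{remark}
{\rm For $A_1^{(1)}$ and $\xi=k\Lambda_0$, formula (\ref{bosonic}) is the classical Rogers--Selberg
formula (cf. \cite{A}, \cite{CLM}). When all $c_i=1$, the $F_\beta$ are, after a change of variables,
the coefficients of the eigenfunction of the difference Toda Hamiltonian studied in \cite{FFJMM2};
for their geometric meaning in the simply-laced case see \cite{BF}. For vacuum modules, the equality
of the sums (\ref{fermionic}) and (\ref{bosonic}) is then a quasi-classical decomposition in the sense
of \cite{FFJMM2}. Theorem \ref{main} shows that each term of this decomposition is, up to a known sign,
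the character of a module. The inequalities in Corollary \ref{selberg} are of the same kind as the
truncated pentagonal number theorem \cite{AM}.}
\end{remark}

\begin{remark}
{\rm Let $\g$ be untwisted and $\xi=k\Lambda_0$. By (\ref{F}), the lowest charge of $M_{\beta_i}$ is
$(kc_i+1)\alpha_i$, and in this charge its graded dimension is $q^{kc_i+1}/(1-q)$. No other $M_\beta$
with $\beta\ne0$ contains this charge. The coefficients of $x_{\alpha_i}(z)^{kc_i+1}v_{k\Lambda_0}$,
computed in $M_0$, lie in $\operatorname{Ker}d_0$, and their span has the same graded dimension. So
$d_1$ identifies the bottom of $M_{\beta_i}$ with the familiar vertex operator relations.}
\end{remark}

\section{The resolution for standard $A_2^{(2)}$-modules}

Let $\g$ be of type $A_2^{(2)}$. Put $x=e^{\beta_1}$ and $(a)_n=(a;q)_n$. The variable called $q$ in
\cite{CalLM3} is our $q^{1/2}$. We have $(\beta_1|\beta_1)=1$, so $t_{n\beta_1}$ acts on $\cR$ by
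$x\mapsto xq^n$, and $\epsilon_{n\beta_1}=x^nq^{n^2/2}$. Moreover,
\[
\Pi=\frac1{(xq^{1/2};q)_\infty\,(x^2q^2;q^2)_\infty}=\frac{(-xq^{1/2})_\infty}{(x^2q)_\infty}.
\]
The resolution has a single term $M_{n\beta_1}$ in each degree $n$. We write $m_n(x)$ for
$m_{n\beta_1}$.

\begin{prop}\label{rankone}
We have
\[
m_n(x)=(-1)^nx^nq^{n^2-n/2}\,\frac{(-xq^{1/2})_\infty\,(1-x^2q^{2n})}{(q)_n\,(x^2q^n)_\infty}.
\]
\end{prop}

\begin{proof}
Denote the right-hand side by $f_n(x)$. Then $f_0=\Pi$. By Theorem \ref{dims} and (\ref{Bmu}), it
suffices to show that
\[
\sum_{j=0}^n\frac{x^jq^{j^2/2}}{(q)_j}\,\frac{f_{n-j}(xq^j)}{f_n(x)}=x^nq^{n^2/2}.
\]
The $j$-th summand equals $(q^{-n})_j(x^2q^n)_j\,q^j/\big((q)_j(-xq^{1/2})_j\big)$. By the
$q$-Chu--Vandermonde formula, the sum is
\[
(x^2q^n)^n\,\frac{(-x^{-1}q^{1/2-n})_n}{(-xq^{1/2})_n}=x^nq^{n^2/2}. \qedhere
\]
\end{proof}

Let $\Lambda$ be a dominant integral weight with labels $k_0$ and $k_1$ on the simple coroots
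$\alpha_0^\vee$ and $\alpha_1^\vee$, and level $k=k_0+2k_1\ge1$. After adding a multiple of $\delta$ we
may assume that $\Lambda=k\Lambda_0+k_1\beta_1$. Set $\chi_\Lambda(x;q)=e^{-\Lambda}\ch W(\Lambda)$.

\begin{cor}
We have
\[
\chi_\Lambda(1;q)=\frac{(-q^{1/2};q)_\infty}{(q;q)_\infty}\,
\big(q^{(k_0+1)/2};q^{k+2}\big)_\infty\big(q^{k+2-(k_0+1)/2};q^{k+2}\big)_\infty
\big(q^{k+2};q^{k+2}\big)_\infty .
\]
\end{cor}

\begin{proof}
The weight $\xi=t_{-\beta_1}\Lambda=s_1s_0\Lambda$ is antidominant. Since $e^{-\alpha_0}=xq^{1/2}$,
Demazure's character formula gives
\[
\ch D=e^{k\Lambda_0}\sum_{j=0}^{k_0}q^{j/2}\,\frac{x^{-k_1-j}-x^{k_1+j+2}}{1-x^2}.
\]
By Corollary \ref{selberg}, $\ch W(\Lambda)=\sum_{N\ge1}m_{N-1}(xq)\,t_{N\beta_1}(\ch D)$. Proposition
\ref{rankone} turns this into
\begin{multline*}
\chi_\Lambda(x;q)=(-xq^{3/2})_\infty\sum_{N\ge1}
\frac{(-1)^{N-1}x^{(k+1)N-k_1-1}\,q^{kN^2/2+(N-1)(N-1/2)}}{(q)_{N-1}\,(x^2q^{N+1})_\infty}\\
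\times\sum_{j=0}^{k_0}q^{j/2}\Big((xq^N)^{-k_1-j}-(xq^N)^{k_1+j+2}\Big).
\end{multline*}
At $x=1$ the denominator is $(q)_\infty/(1-q^N)$. Put
\[
T_j=q^{j/2}\sum_{N\in\Z}(-1)^Nq^{(k+2)N^2/2+(k_1+j+1/2)N}.
\]
Multiplying out and pairing $N$ with $-N$, we obtain
\[
\chi_\Lambda(1;q)=\frac{(-q^{3/2})_\infty}{(q)_\infty}\sum_{j=0}^{k_0}\big(q^{1/2}T_j-T_{j+1}\big).
\]
The substitution $N\mapsto-N-1$ shows that $T_{k_0+1-j}=-T_j$. Therefore $T_1+\dots+T_{k_0}=0$, and the
last sum equals $(1+q^{1/2})T_0$. Jacobi's triple product identity, applied to $T_0$, completes the
proof.
\end{proof}

For the basic module, $k=k_0=1$ and the product reduces to $(-q^{1/2};q)_\infty$. This is the generating
function of partitions into distinct odd parts found in \cite{CalLM3}. At level $2$ one obtains the two
G\"ollnitz--Gordon products in the variable $q^{1/2}$. The case $k_1=0$ corresponds to the vacuum modules
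studied in \cite{CPS} and \cite{T}.

\begin{thebibliography}{FFJMM2}

\bibitem[A]{A} G. E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem[AM]{AM} G. E. Andrews and M. Merca, The truncated pentagonal number theorem,
\emph{J. Combin. Theory Ser. A} \textbf{119} (2012), 1639--1643.

\bibitem[Ar]{Ar} T. Arakawa, Two-sided BGG resolutions of admissible representations,
\emph{Represent. Theory} \textbf{18} (2014), 183--222.

\bibitem[BGK]{BGK} Y. Bai, E. Gorsky and O. Kivinen, Quadratic ideals and Rogers--Ramanujan recursions,
arXiv:1805.01593.

\bibitem[BB]{BB} A. Bia{\l}ynicki-Birula, Some properties of the decompositions of algebraic varieties
determined by actions of a torus, \emph{Bull. Acad. Polon. Sci.} \textbf{24} (1976), 667--674.

\bibitem[BF]{BF} A. Braverman and M. Finkelberg, Semi-infinite Schubert varieties and quantum $K$-theory of
flag manifolds, \emph{J. Amer. Math. Soc.} \textbf{27} (2014), 1147--1168.

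\bibitem[Bu1]{Bu1} M. Butorac, Quasi-particle bases of principal subspaces for the affine Lie algebras of
types $B_l^{(1)}$ and $C_l^{(1)}$, \emph{Glas. Mat. Ser. III} \textbf{51} (2016), 59--108.

\bibitem[Bu2]{Bu2} M. Butorac, Quasi-particle bases of principal subspaces of the affine Lie algebra of type
$G_2^{(1)}$, \emph{Glas. Mat. Ser. III} \textbf{52} (2017), 79--98.

\bibitem[BK]{BK} M. Butorac and S. Ko\v{z}i\'c, Principal subspaces for the affine Lie algebras in types $D$,
$E$ and $F$, \emph{J. Algebraic Combin.} \textbf{56} (2022); arXiv:1902.10794.

\bibitem[BS]{BS} M. Butorac and C. Sadowski, Combinatorial bases of principal subspaces of modules for twisted
affine Lie algebras of type $A_{2l-1}^{(2)}$, $D_l^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$, arXiv:1803.06733.

\bibitem[CalLM1]{CalLM1} C. Calinescu, J. Lepowsky and A. Milas, Vertex-algebraic structure of the principal
subspaces of certain $A_1^{(1)}$-modules, I: level one case, \emph{Internat. J. Math.} \textbf{19} (2008),
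71--92.

\bibitem[CalLM2]{CalLM2} C. Calinescu, J. Lepowsky and A. Milas, Vertex-algebraic structure of the principal
subspaces of level one modules for the untwisted affine Lie algebras of types $A$, $D$, $E$,
\emph{J. Algebra} \textbf{323} (2010), 167--192.

\bibitem[CalLM3]{CalLM3} C. Calinescu, J. Lepowsky and A. Milas, Vertex-algebraic structure of principal
subspaces of standard $A_2^{(2)}$-modules, I, \emph{Internat. J. Math.} \textbf{25} (2014), 1450063.

\bibitem[CMP]{CMP} C. Calinescu, A. Milas and M. Penn, Vertex algebraic structure of principal subspaces of
basic $A_{2n}^{(2)}$-modules, \emph{J. Pure Appl. Algebra} \textbf{220} (2016), 1752--1784.

\bibitem[CPS]{CPS} C. Calinescu, M. Penn and C. Sadowski, Presentations of principal subspaces of higher level
standard $A_2^{(2)}$-modules, \emph{Algebr. Represent. Theory} \textbf{22} (2019), 1457--1478.

\bibitem[CLM]{CLM} S. Capparelli, J. Lepowsky and A. Milas, The Rogers--Selberg recursions, the
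Gordon--Andrews identities and intertwining operators, \emph{Ramanujan J.} \textbf{12} (2006), 379--397.

\bibitem[FFJMM1]{FFJMM1} B. Feigin, E. Feigin, M. Jimbo, T. Miwa and E. Mukhin, Principal
$\widehat{\mathfrak{sl}}_3$ subspaces and quantum Toda Hamiltonian, \emph{Adv. Stud. Pure Math.} \textbf{54}
(2009), 109--166.

\bibitem[FFJMM2]{FFJMM2} B. Feigin, E. Feigin, M. Jimbo, T. Miwa and E. Mukhin, Fermionic formulas for
eigenfunctions of the difference Toda Hamiltonian, \emph{Lett. Math. Phys.} \textbf{88} (2009), 39--77.

\bibitem[FF]{FF} B. Feigin and E. Frenkel, Affine Kac--Moody algebras and semi-infinite flag manifolds,
\emph{Comm. Math. Phys.} \textbf{128} (1990), 161--189.

\bibitem[FJM]{FJM} B. Feigin, M. Jimbo and T. Miwa, Gelfand--Zetlin basis, Whittaker vectors and a bosonic
formula for the $\mathfrak{sl}_{n+1}$ principal subspace, \emph{Publ. Res. Inst. Math. Sci.} \textbf{47}
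(2011), 535--551.

\bibitem[FS1]{FS1} B. Feigin and A. Stoyanovsky, Quasi-particles models for the representations of Lie algebras
and geometry of flag manifold, arXiv:hep-th/9308079.

\bibitem[FS2]{FS2} B. Feigin and A. Stoyanovsky, Functional models for representations of current algebras and
semi-infinite Schubert cells, \emph{Funct. Anal. Appl.} \textbf{28} (1994), 55--72.

\bibitem[GL]{GL} H. Garland and J. Lepowsky, Lie algebra homology and the Macdonald--Kac formulas,
\emph{Invent. Math.} \textbf{34} (1976), 37--76.

\bibitem[G]{G} G. Georgiev, Combinatorial constructions of modules for infinite-dimensional Lie algebras, I.
Principal subspace, \emph{J. Pure Appl. Algebra} \textbf{112} (1996), 247--286.

\bibitem[H]{H} R. Hartshorne, \emph{Local Cohomology}, Lecture Notes in Math. \textbf{41}, Springer, 1967.

\bibitem[K]{K} V. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd edition, Cambridge University Press, 1990.

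\bibitem[Kan]{Kan} S. Kanade, On a Koszul complex related to the principal subspace of the basic vacuum module
for $A_1^{(1)}$, \emph{J. Pure Appl. Algebra} \textbf{222} (2018), 323--339.

\bibitem[Ke]{Ke} G. Kempf, The Grothendieck--Cousin complex of an induced representation, \emph{Adv. Math.}
\textbf{29} (1978), 310--396.

\bibitem[Ku]{Ku} S. Kumar, \emph{Kac--Moody Groups, their Flag Varieties and Representation Theory}, Progress in
Math. \textbf{204}, Birkh\"auser, 2002.

\bibitem[M]{M} O. Mathieu, Formules de caract\`eres pour les alg\`ebres de Kac--Moody g\'en\'erales,
\emph{Ast\'erisque} \textbf{159--160} (1988).

\bibitem[MV]{MV} I. Mirkovi\'c and K. Vilonen, Geometric Langlands duality and representations of algebraic groups
over commutative rings, \emph{Ann. of Math.} \textbf{166} (2007), 95--143.

\bibitem[P]{P} M. Primc, Vertex operator construction of standard modules for $A_n^{(1)}$, \emph{Pacific J. Math.}
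\textbf{162} (1994), 143--187.

\bibitem[T]{T} R. Takenaka, Vertex algebraic construction of modules for twisted affine Lie algebras of type
$A_{2l}^{(2)}$, arXiv:2205.05271.

\end{thebibliography}

\end{document}
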